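# The exact boundary regularity for bulk–surface elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf and Liu proved $H^{k+2}$ regularity for a Poisson equation coupled to a Laplace–Beltrami equation on domains of class $C^{k+2}$. For every dimension, every $k\ge0$ and every $1<p<\infty$, we determine exactly which $C^1$ domains have $W^{k+2,p}$ regularity. The condition is a Sobolev multiplier inequality with no smallness requirement. It is also sufficient on Lipschitz domains with VMO normal, and the estimates are uniform in the coupling parameter.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $n$. Put $N=d-1$. Fix $1<p<\infty$ and $\alpha\in\mathbb R$. If $\alpha=0$, assume that $\Gamma$ is connected. For $K\in[0,\infty)$ consider

$$
-\Delta u=f\ \text{ in }\Omega,\qquad -\Delta_\Gamma v+\alpha\partial_nu=g,\quad K\partial_nu=\alpha v-u\ \text{ on }\Gamma. \tag{1}
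$$

The data are *compatible* if $\alpha\int_\Omega f+\int_\Gamma g=0$.

A *chart* is a parametrization $x\mapsto(x,\phi(x))$ of an open piece of $\Gamma$ as a Lipschitz graph in some Cartesian coordinates. The space $W^{j,p}(\Gamma)$ consists of the functions that are $W^{j,p}_{\rm loc}$ in every chart. Set $\mathcal W^j=W^{j,p}(\Omega)\times W^{j,p}(\Gamma)$. A *solution* is a pair in $\mathcal W^2$ satisfying (1), with $\Delta_\Gamma$ understood weakly. We study the property

> $(\mathrm R_k)$ For each $0\le j\le k$ and all compatible $(f,g)\in\mathcal W^j$, problem (1) has a solution in $\mathcal W^{j+2}$.

### Known results

Knopf and Liu [1, Theorem 3.3] proved $(\mathrm R_k)$ for $p=2$ and $\Gamma\in C^{k+2}$, with constants depending on $K$. Knopf and Stange [2, Appendix] derived $L^p$ estimates from that theorem, and Stange [3] treated variable coefficients.

For $K=0$ and $\alpha\neq0$, (1) is a Venttsel problem. Its Hilbert space regularity is studied in [4]. Apushkinskaya, Nazarov, Palagachev and Softova [5] give a $W^{2,p}$ theory with VMO coefficients on $C^{1,1}$ domains.

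For the surface equation alone, Benavides, Nochetto and Shakipov [6] prove $W^{k+2,p}$ regularity on $C^{k+1,1}$ hypersurfaces. Metrics in Sobolev spaces above the continuity threshold are also well understood; see, for example, [7]. For bulk problems alone, Maz'ya and Shaposhnikova [8, Chapter 14] assume that $\partial\phi$ has *small* multiplier norm on a trace space. Uniform $W^{1,p}$ estimates for the Robin problem appear in [9].

For the coupled system, I know of no earlier characterization of the admissible boundaries.

### New results

For $m\ge1$, write $\Gamma\in\mathcal M^{m,p}$ if every point of $\Gamma$ lies in a chart whose graph function extends to a compactly supported Lipschitz function $\phi\in W^{m,p}(\mathbb R^N)$ satisfying

$$
\big\||\partial^m\phi|\,w\big\|_{L^p}\le A\|w\|_{W^{m-1,p}}\qquad(w\in C_c^\infty(\mathbb R^N)) \tag{2}
$$

for some finite $A$. Every Lipschitz boundary is in $\mathcal M^{1,p}$.

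**Theorem A.** *Let $\Omega$ be of class $C^1$ and let $k\ge0$. The following are equivalent:*

1. *$(\mathrm R_k)$ holds for some $K\ge0$.*
2. *$(\mathrm R_k)$ holds for every $K\ge0$.*
3. *$\Gamma\in\mathcal M^{k+2,p}$.*

**Theorem B.** *Let $\Omega$ be Lipschitz with $\Gamma\in\mathcal M^{k+2,p}$. If $(k+1)p<d-1$, assume also that $n\in\mathrm{VMO}(\Gamma)$.*

*For all compatible $(f,g)\in\mathcal W^k$, problem (1) has a solution in $\mathcal W^{k+2}$, unique up to multiples of $(\alpha,1)$. The solution with $\int_\Gamma v=0$ depends continuously in $\mathcal W^{k+2}$ on $K\in[0,\infty)$, and*

$$
\|(u,v)\|_{\mathcal W^{k+2}}\le C\Big(\|(f,g)\|_{\mathcal W^k}+K\Big|\int_\Omega f\Big|\Big). \tag{3}
$$

*The constant is uniform for bounded $K$. If $\Gamma$ is connected, it is uniform for all $K\geq0$.*

The last term in (3) is necessary, since $\int_\Gamma u=K\int_\Omega f$. For $p\ge2$, these solutions are the weak solutions of [1].

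### Consequences and examples

**(a)** If $(k+1)p>d-1$, Sobolev embedding reduces (2) to $\phi\in W^{k+2,p}$. Thus for $p=2$, if $d=2$, or if $d=3$ and $k\ge1$, the hypothesis $\Gamma\in C^{k+2}$ of [1] can be replaced by $\Gamma\in H^{k+2}$. No other $C^1$ domain has property $(\mathrm R_k)$ in these cases.

**(b)** If $(k+1)p<d-1$, the Lorentz–Sobolev inequality gives (2) whenever $\partial^{k+2}\phi$ lies in weak $L^{N/(k+1)}$, whatever its norm.

**(c)** Let $d=3$, $p=2$ and $k=0$, and let $\Gamma$ be smooth except at one point. Suppose that near this point
$$\phi(x)=a|x|\,\big|\log|x|\big|^{-s},\qquad a\ne0,\ s>0.$$
This surface is $C^1$, and $H^2$ regularity holds *if and only if $s\ge1$*. Indeed, for $s\ge1$, (2) follows from the logarithmic Hardy inequality. For $s<1$, it fails for $w=|\log|x||^t$ with $t<1/2$ close to $1/2$. The same Hardy inequality shows that Theorem B covers $\phi=x_1\sin\log|\log|x||$, which is not $C^1$.

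**(d)** The fourth-order system of [1] is a composition of two problems (1). If $\Gamma$ is connected and the hypotheses of Theorem B hold with $k+2$ in place of $k$, its solution operator therefore maps compatible data in $\mathcal W^k$ to $\mathcal W^{k+4}$. The bound is uniform when both coupling parameters stay bounded.

Necessity is asserted only for $C^1$ domains. Section 8 shows that the VMO assumption in Theorem B cannot simply be deleted.

## 2. Standard tools

In a chart we write $b=\partial\phi$. The condition $n\in\mathrm{VMO}$ means that $b\in\mathrm{VMO}_{\rm loc}$ in every chart. We regard compactly supported functions as functions on a large flat $N$-torus $\mathbb T$.

On $\mathbb T$, let $\mathsf M$ be the maximal operator, $R_i$ the Riesz transforms, and $G_j=(1-\Delta)^{-j/2}$. The kernel of $G_j$ is positive, and is comparable to $|x|^{j-N}$ if $0<j<N$. Write $\langle z\rangle_{x,r}$ for the average over $B_r(x)$.

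Sobolev's integral representation gives the following inequalities for $0<r\le1$, at Lebesgue points of $z$ and its derivatives:

$$
|\partial^jz(x)|\le Cr^{-j}\langle|z|\rangle_{x,r}+Cr^{i-j}\mathsf M|\partial^iz|(x)\qquad(j<i), \tag{4}
$$
$$
\langle|z|\rangle_{x,r}\le|z(x)|+r|\partial z(x)|+Cr^2\mathsf M|\partial^2z|(x), \tag{5}
$$
$$
|z|\le CG_1(|z|+|\partial z|). \tag{6}
$$

We use the following published facts, for $1<q<\infty$ and Lipschitz $\Omega$ with $n\in\mathrm{VMO}$.

**(F1)** [10, 11] For a bounded, symmetric, uniformly elliptic VMO matrix $(a^{ij})$ on $\mathbb T$,
$$\|z\|_{2,q}\le C(\|a^{ij}\partial_{ij}z\|_q+\|z\|_q).$$
The operator $1-\Delta_\Gamma:W^{1,q}(\Gamma)\to W^{-1,q}(\Gamma)$ is an isomorphism, and the same holds for bounded, uniformly elliptic VMO metrics on $\mathbb T$. These isomorphisms follow from Lax–Milgram, interior $W^{1,q}$ regularity and duality.

**(F2)** [12] For $c\in L^\infty\cap\mathrm{VMO}$, the commutator $[R_i,c]$ is compact on $L^q(\mathbb T)$.

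**(F3)** [13–16] Let $E$ be the fundamental solution of $-\Delta$, with a large constant added if $d=2$. For $\psi\in L^q(\Gamma)$ put $\mathcal S\psi(x)=\int_\Gamma E(x-y)\psi(y)\,dS$.

- The gradient $\nabla\mathcal S\psi$ has nontangential limits a.e., and its nontangential maximal function has $L^q$ norm at most $C\|\psi\|_q$.
- One has $\partial_n\mathcal S\psi=(\frac12+\mathcal K)\psi$, with $\mathcal K$ compact on $L^q(\Gamma)$.
- The boundary operator $S\psi=\mathcal S\psi|_\Gamma$ is an isomorphism $L^q(\Gamma)\to W^{1,q}(\Gamma)$.
- Every harmonic function whose gradient has nontangential maximal function in $L^q$ is of the form $\mathcal S\psi$ and satisfies Green's representation formula.

We write $\kappa(v)$ for any seminorm $\|\mathcal Qv\|$ with $\mathcal Q$ a compact linear operator. An estimate $\|v\|\le C\|Tv\|+\kappa(v)$ makes a bounded operator $T$ semi-Fredholm. The index is constant along norm-continuous families of such operators. We also use:

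**(F4)** Let $U_1\subset U_0$ and $V_1\subset V_0$ be continuous inclusions of Banach spaces, the second dense. Suppose $T:U_i\to V_i$ is Fredholm of index zero for $i=0,1$. Then $x\in U_0$ and $Tx\in V_1$ imply $x\in U_1$.

Indeed, the induced map of kernels is injective, and the induced map of cokernels is surjective. Equality of the indices makes both bijective.

## 3. Multiplier estimates

Put $\ell=m-1$. A *monomial of weight $j$* is a product
$$c=F(b)\,\partial^{j_1}b\cdots\partial^{j_s}b,\qquad j_i\ge1,\quad j_1+\dots+j_s=j,$$
where $F$ is smooth and each factor denotes one component. Weight zero means $c=F(b)$.

**Lemma 1.** *Assume (2), and let $c$ be a monomial of weight $j\le\ell$.*

*(a) Multiplication by $c$ is bounded from $W^{i+j,p}(\mathbb T)$ to $W^{i,p}(\mathbb T)$ whenever $i+j\le\ell$.*

*(b) If $b\in\mathrm{VMO}$, $j\ge1$, and $c$ has no factor $\partial^\ell b$, then $c:W^{j,p}\to L^p$ is compact.*

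*Proof.* We may assume $\ell\ge1$. Put $\rho=(1+\mathsf M|\partial^\ell b|)^{1/\ell}$. We first prove
$$
\|\rho^jw\|_p\le C\|w\|_{j,p}\qquad(0\le j\le\ell). \tag{7}
$$
This is a form of Verbitsky's maximal theorem for multipliers; see [8]. By complex interpolation it suffices to take $j=\ell$. If $\ell p>N$, use $W^{\ell,p}\subset L^\infty$.

Otherwise $\ell<N$, and it suffices to take $w=G_\ell h$ with $h\ge0$. Testing (2) with a bump function gives $r^\ell\langle|\partial^\ell b|\rangle_{x,r}\le C$. Splitting the convolution at distance $r$ from $x$ gives
$$w(x)\le Cr^\ell\mathsf Mh(x)+Cw(y)\qquad(y\in B_r(x)).$$
Multiply by $|\partial^\ell b(y)|$, average in $y$, and take the supremum in $r$:
$$w\,\mathsf M|\partial^\ell b|\le C\mathsf Mh+C\mathsf M(|\partial^\ell b|w).$$
The maximal theorem and (2) now give (7).

Let $\omega(r)$ be the supremum of the mean oscillations of $b$ on balls of radius at most $r$. Apply (4) to $b$ minus its average, with $r=\delta/\rho(x)$ and $0<\delta\le1$. For $1\le j<\ell$,
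$$|\partial^jb|\le C\big(\delta^{-j}\omega(\delta/\rho)+\delta^{\ell-j}\big)\rho^j.$$
Taking $\delta=1$ shows that every monomial of weight $j\le\ell$ is bounded by $C\rho^j$. Part (a) follows from (7), Leibniz's rule and density.

If $b\in\mathrm{VMO}$, choose first $\delta$ small and then $\rho$ large. For $c$ as in (b), this gives $|c|\le\varepsilon\rho^j+C_\varepsilon$ for every $\varepsilon>0$. Hence
$$\|cw\|_p\le C\varepsilon\|w\|_{j,p}+C_\varepsilon\|w\|_p,$$
and Rellich's theorem proves (b). ∎

**Lemma 2.** *(a) Suppose that, in a chart with domain $U$, $b$ multiplies $W^{j,p}_{\rm loc}(U)$ into itself for all $j\le\ell$. Then $\chi\phi$ satisfies (2) for every $\chi\in C_c^\infty(U)$.*

*(b) Let $\Gamma\in\mathcal M^{m,p}$. Changes of chart preserve $W^{j,p}_{\rm loc}$ for $j\le m$. In every chart, smooth functions of $b$, including $n$, multiply $W^{j,p}_{\rm loc}$ for $j\le\ell$. For $1\le j\le m$, the trace maps $W^{j,p}(\Omega)$ boundedly into*
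$$X_j:=W^{j-1/p,p}(\Gamma).$$

*Proof.* (a) By induction on $j$, $\phi$ also multiplies these spaces. Thus $\tilde b=\partial(\chi\phi)$ multiplies $W^{j,p}(\mathbb R^N)$ for $j\le\ell$, boundedly by the closed graph theorem. Finally, $w\,\partial^\ell\tilde b$ is a linear combination of the functions $\partial^j(\tilde b\,\partial^{\ell-j}w)$.

(b) Start with a chart satisfying (2). The transition to any other chart is locally bi-Lipschitz, and its Jacobian matrix is affine in $b$. The inverse matrix and the gradient of the new graph function are therefore smooth functions of $b$. The chain rule, Lemma 1(a) and induction on $j$ give the first two assertions.

By the same argument and Fubini's theorem, the flattening $(x,t)\mapsto(x,t+\phi(x))$ locally preserves $W^{j,p}$ for $j\le m$. The trace theorem on a half-space completes the proof. ∎

In particular $\mathcal M^{m,p}\subset\mathcal M^{m-1,p}$ for $m\ge2$. Through a finite atlas, the spaces of order at most $m$ have their usual interpolation properties. The inclusions $W^{j,p}(\Gamma)\subset X_j\subset W^{j-1,p}(\Gamma)$ are compact and dense.

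If $\ell p\ge N$, then $b\in W^{\ell,p}\subset\mathrm{VMO}$. Thus $n\in\mathrm{VMO}$ in all cases of Theorems A and B. **We assume $n\in\mathrm{VMO}$ throughout Sections 4–7.**

## 4. The Laplace–Beltrami operator

**Proposition 3.** *If $\Gamma\in\mathcal M^{m,p}$ with $m\ge2$, then $1-\Delta_\Gamma:W^{m,p}(\Gamma)\to W^{m-2,p}(\Gamma)$ is an isomorphism.*

The term containing $\partial^m\phi$ need be neither small nor compact. We first absorb it into the unknown, in the spirit of Alinhac's "good unknown". We then recover it by Kato's inequality.

*Proof.* First work on $\mathbb T$, with $\phi$ satisfying (2) and $b\in\mathrm{VMO}$. The metric $\gamma_{ij}=\delta_{ij}+b_ib_j$ has Christoffel symbols $b_s\partial_{ij}\phi/(1+|b|^2)$. Its covariant Hessian and Laplacian are
$$
(\nabla^2v)_{ij}=\partial_{ij}v-\theta\,\partial_{ij}\phi,\qquad 
\Delta_\gamma v=\gamma^{ij}(\nabla^2v)_{ij},\qquad 
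\theta=\frac{b\cdot\partial v}{1+|b|^2}.
$$
For $v\in W^{m,p}$, Lemma 1 gives $\theta\in W^{\ell,p}$ and $\nabla^jv\in W^{m-j,p}$, with bounds. For a string $I$ of $m$ indices put
$$Z_I=\partial_Iv-\theta\,\partial_I\phi.$$
The array $Z$ is symmetric. Write $\equiv$ for equality modulo compact linear maps from $v\in W^{m,p}$ into $L^p$.

*Step 1: leading terms.* We have
$$
\nabla^mv\equiv Z,\qquad \nabla^jv\equiv0\ \ (j<m),\qquad 
\partial_I\Delta_\gamma v\equiv\gamma^{ij}Z_{ijI}\ \ (|I|=m-2). \tag{8}
$$
The middle statement is Rellich's theorem. The other two left sides are sums of terms $c\,\partial^iv$, with $1\le i\le m$ and $c$ of weight $m-i$. The terms with $i=m$ or with a factor $\partial^\ell b$ are exactly those displayed on the right. All remaining terms are compact by Lemma 1(b).

*Step 2: estimate of $Z$.* Let $|I|=m-1$ and $c=\partial_I\phi$. Then $c\theta\in W^{1,p}$ and
$$Z_{iI}=\partial_i(\partial_Iv-c\theta)+c\,\partial_i\theta.$$
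Since $R_j\partial_i=R_i\partial_j$,
$$R_jZ_{iI}-R_iZ_{jI}=R_j(c\,\partial_i\theta)-R_i(c\,\partial_j\theta).$$
For $m\ge3$, the right side is compact by Lemma 1(b). For $m=2$, it equals $[R_j,c]\partial_i\theta-[R_i,c]\partial_j\theta$, which is compact by (F2). Thus $R_jZ_{iI}\equiv R_iZ_{jI}$.

Use this relation twice, together with symmetry. For $|I|=m-2$,
$$
Z_{ijI}\equiv-\sum_sR_sR_sZ_{ijI}\equiv-R_iR_j\sum_sZ_{ssI}=\partial_{ij}z_I,
\qquad z_I=\Delta^{-1}\sum_sZ_{ssI},
$$
where $\Delta^{-1}$ annihilates constants. We have $z_I\equiv0$, and (8) gives $\gamma^{ij}\partial_{ij}z_I\equiv\partial_I\Delta_\gamma v$. By (F1),
$$
\|Z\|_p\le C\|\Delta_\gamma v\|_{m-2,p}+\kappa(v). \tag{9}
$$

*Step 3: recovery of $\partial^mv$.* Put $w_j=|\nabla^jv|_\gamma$. For $j<m$, Lemma 1(a) shows that $w_j$ is the Euclidean length of a $W^{1,p}$ vector. The connection is compatible with the metric a.e., so Kato's inequality gives $|\partial w_j|\le Cw_{j+1}$. Applying (6) repeatedly yields
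$$|\theta|\le Cw_1\le CG_\ell(w_1+\dots+w_m).$$
By (2) and (8),
$$\|\theta\,\partial^m\phi\|_p\le C\sum_{j=1}^m\|w_j\|_p\le C\|Z\|_p+\kappa(v).$$
Since $\partial^mv=Z+\theta\,\partial^m\phi$, estimate (9) now gives
$$\|v\|_{m,p}\le C\|(1-\Delta_\gamma)v\|_{m-2,p}+\kappa(v).$$

This argument applies to $t\phi$ for every $t\in[0,1]$. The corresponding operators are norm-continuous in $t$, by (7) and the pointwise bounds on monomials. Their index is therefore zero, as it is at $t=0$. They are injective by (F1), and hence invertible.

*Step 4: localization.* Let $F\in W^{m-2,p}(\Gamma)$, and let $v\in W^{1,p}(\Gamma)$ solve $(1-\Delta_\Gamma)v=F$. Suppose $v\in W^{j+1,p}(\Gamma)$ for some $0\le j\le m-2$. For a cutoff $\chi$ in a chart, Lemma 1(a) gives
$$(1-\Delta_\gamma)(\chi v)=\chi F-2\gamma^{is}\partial_i\chi\,\partial_sv-v\Delta_\gamma\chi\in W^{j,p}.$$
The torus result at order $j+2$ and uniqueness in (F1) show that $\chi v\in W^{j+2,p}$. Induction on $j$ finishes the proof. ∎

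## 5. The Dirichlet-to-Neumann operator

Define the harmonic extension $\mathcal E=\mathcal SS^{-1}$ and
$$\Lambda=\partial_n\mathcal E=(\tfrac12+\mathcal K)S^{-1}:W^{1,q}(\Gamma)\to L^q(\Gamma).$$
By (F3), $\Lambda$ is Fredholm of index zero. For $q=2$, Green's identity reads
$$
\int_\Gamma\zeta\,\Lambda h=\int_\Omega\nabla\mathcal Eh\cdot\nabla\zeta\qquad(\zeta\in H^1(\Omega)). \tag{10}
$$
By (F4) and density, for every $q$ the kernel of $\Lambda$ consists of the constants, and $\int_\Gamma\Lambda h=0$.

We use the Cauchy operator of Clifford analysis; compare [16]. Choose real symmetric matrices $e_1,\dots,e_d$ with $e_ie_j+e_je_i=2\delta_{ij}\mathrm{Id}$. For $a\in\mathbb R^d$ write $\underline a=\sum a_ie_i$. For matrix-valued $h$ put
$$\mathcal Ch(x)=\int_\Gamma\underline{\nabla E}(x-y)\,\underline n(y)h(y)\,dS(y),\qquad x\in\Omega.$$
For $H\in W^{1,p}(\Omega)$, the divergence theorem gives
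$$
\mathcal C(H|_\Gamma)(x)=H(x)+\int_\Omega\underline{\nabla E}(x-y)\sum_je_j\partial_jH(y)\,dy. \tag{11}
$$

**Lemma 4.** *(a) For $K>0$, the operator $1+K\Lambda:W^{1,p}(\Gamma)\to L^p(\Gamma)$ is invertible. Its inverse $J_K$ is a contraction on $L^p$. Set $J_0=1$.*

*(b) The kernel in $W^{1,p}(\Gamma)$ of*
$$T_K:=-\Delta_\Gamma+\alpha^2J_K\Lambda$$
*consists of the constants.*

*(c) Every solution of (1) with $f=0$ satisfies $u=\alpha\mathcal EJ_Kv$ and $T_Kv=g$.*

*Proof.* (a) The operator has index zero for every exponent $q$. Its kernel is independent of $q$ by (F4), and is trivial for $q=2$ by (10).

If $|F|\le1$ and $h=J_KF$, testing (10) with $(\pm\mathcal Eh-1)_+$ gives $|h|\le1$. Since $J_K$ is symmetric on $L^2$, duality and interpolation make it a contraction on every $L^q$.

(b) By (F1), $T_K:W^{1,q}\to W^{-1,q}$ is a compact perturbation of an isomorphism. By (F4), we may take $q=2$. If $T_Kv=0$ and $h=J_Kv$, then
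$$0=\|\nabla_\Gamma v\|_2^2+\alpha^2\big(\|\nabla\mathcal Eh\|_2^2+K\|\Lambda h\|_2^2\big).$$
If $\alpha\ne0$, then $h$ is constant, and so is $v$. If $\alpha=0$, use connectedness of $\Gamma$.

(c) Apply (11) to $H=\underline{\nabla u}$. The volume term vanishes, so $\nabla u$ has nontangential maximal function in $L^p$. By (F3), $u=\mathcal Eh$ with $h=u|_\Gamma$. The last equation of (1) becomes $(1+K\Lambda)h=\alpha v$, and the assertions follow. ∎

**Proposition 5.** *Let $\Gamma\in\mathcal M^{\ell+1,p}$ and $1\le j\le\ell$. For $h\in W^{1,p}(\Gamma)$,*
$$h\in X_{j+1}\iff\Lambda h\in X_j\iff\mathcal Eh\in W^{j+1,p}(\Omega).$$
*The map $\mathcal E:X_{j+1}\to W^{j+1,p}(\Omega)$ is bounded, and $1+\Lambda:X_{j+1}\to X_j$ is an isomorphism. On $X_j$, the family $J_K$ is uniformly bounded and strongly continuous for $K\in[0,\infty)$.*

*Proof.* Let $\tau_{si}=n_s\partial_i-n_i\partial_s$, which are tangential derivatives, and put $L_ih=\underline n\sum_se_s\tau_{si}h$. The kernel $\mathcal G(y)=\underline{\nabla E}(x-y)$ satisfies $\sum_s(\partial_s\mathcal G)e_s=0$ near $\Gamma$. Tangential integration by parts therefore gives, for $h\in W^{1,p}(\Gamma)$,
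$$
\partial_i\mathcal Ch=-\sum_s\int_\Gamma(\tau_{si}\mathcal G)e_sh=\sum_s\int_\Gamma\mathcal Ge_s\tau_{si}h=\mathcal CL_ih. \tag{12}
$$
By Lemma 2, $L_i$ maps $W^{s+1,p}(\Gamma)$ to $W^{s,p}(\Gamma)$ for $s\le\ell$. It therefore also maps $X_{j+1}$ to $X_j$.

Formula (11) and the Calderón–Zygmund theorem give $\mathcal C:X_1\to W^{1,p}(\Omega)$. By (12), $\mathcal C:X_s\to W^{s,p}(\Omega)$ is bounded for $1\le s\le\ell+1$.

We have $\underline{\nabla\mathcal S\psi}=\mathcal C(\underline n\psi)$. Moreover, the double layer potential $\mathcal Dh(x)=\int_\Gamma\nabla E(x-y)\cdot n(y)\,h(y)\,dS$ is the normalized matrix trace of $\mathcal C(h\,\mathrm{Id})$. Hence the following maps are bounded:
$$
\mathcal S:X_j\to W^{j+1,p}(\Omega),\qquad\partial_n\mathcal D:X_{j+1}\to X_j. \tag{13}
$$

Let $\mathcal C_+h$ be the nontangential limit of $\mathcal Ch$. By (F3), $\mathcal C_+$ is bounded on $L^p$. For $h\in W^{1,p}$, differentiate $\mathcal Ch$ along vertical translates of the graph and pass to the limit, using (12) and the nontangential bounds. This gives
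$$\nabla_\Gamma\mathcal C_+h=(\mathrm{Id}-n\otimes n)(\mathcal C_+L_ih)_{i=1}^d.$$
By induction, $\mathcal C_+$ is bounded on $W^{\ell,p}(\Gamma)$. So is $\mathcal K$, because $(\frac12+\mathcal K)\psi$ is the normalized trace of $\underline n\,\mathcal C_+(\underline n\psi)$.

The operator $\mathcal K$ is compact on $L^p$. Compactness at one endpoint passes to the real interpolation spaces [17], so $\mathcal K$ is compact on
$$X_j=(L^p,W^{\ell,p})_{(j-1/p)/\ell,\,p}.$$
By (F4),
$$
\psi\in L^p,\quad(\tfrac12\pm\mathcal K)\psi\in X_j\quad\Longrightarrow\quad\psi\in X_j. \tag{14}
$$

Green's formula $\mathcal Eh=\mathcal S\Lambda h+\mathcal Dh$ implies $(\frac12-\mathcal K)\Lambda h=\partial_n\mathcal Dh$. From (13), (14) and the trace theorem we obtain
$$
h\in X_{j+1}\Rightarrow\Lambda h\in X_j\Rightarrow S^{-1}h\in X_j\Rightarrow\mathcal Eh\in W^{j+1,p}(\Omega)\Rightarrow h\in X_{j+1}.
$$
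The closed graph theorem gives the corresponding bounds. If $(1+\Lambda)h\in X_j$, repeated use of these implications, starting from $h\in W^{1,p}\subset X_1$, gives $h\in X_{j+1}$. Thus $1+\Lambda$ is an isomorphism.

Finally, $J_K=J_1J_K(1+\Lambda)$ on $W^{1,p}$. By Lemma 4(a), $J_K$ is uniformly bounded on $W^{1,p}$, and hence on $X_1$. For $h\in W^{1,p}$, the resolvent identity gives
$$\|(J_K-J_{K'})h\|_p\le|K-K'|\,\|\Lambda h\|_p.$$
Interpolation and density give strong continuity on $X_1$. The identity $J_K=J_1J_K(1+\Lambda)$ transfers both properties successively to $X_2,\dots,X_\ell$. ∎

## 6. Proof of Theorem B

Uniqueness follows from Lemma 4(b) and (c).

Apply Proposition 5 with $\ell=k+1$. The map $\Lambda:W^{k+2,p}(\Gamma)\to X_{k+1}$ is compact, since it factors through $X_{k+2}$. Also $X_{k+1}\subset W^{k,p}(\Gamma)$. Propositions 3 and 5 therefore show that
$$T_K:W^{k+2,p}(\Gamma)\to W^{k,p}(\Gamma)$$
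is Fredholm of index zero and is norm-continuous in $K\in[0,\infty)$.

Its kernel consists of the constants, and its values have mean zero. It is thus an isomorphism between the mean-zero subspaces. The inverses are continuous in $K$, and so are uniformly bounded for bounded $K$.

As $K\to\infty$, the operator $J_K\Lambda=K^{-1}(1-J_K)$ tends to zero in norm between these spaces. If $\Gamma$ is connected, $T_\infty=-\Delta_\Gamma$ is also invertible between the mean-zero subspaces. In that case the inverses are uniformly bounded for all $K$.

Let $w$ be the Newton potential of a compactly supported $W^{k,p}$ extension of $f$. Put
$$u_f=w-\mathcal E(w|_\Gamma),\qquad a_f=\partial_nu_f.$$
Then $-\Delta u_f=f$, $u_f|_\Gamma=0$, and
$$\|u_f\|_{k+2,p}+\|a_f\|_{X_{k+1}}\le C\|f\|_{k,p}.$$
Since $\int_\Gamma J_Ka_f=\int_\Gamma a_f=-\int_\Omega f$, compatibility allows us to solve
$$T_Kv=g-\alpha J_Ka_f,\qquad\int_\Gamma v=0,$$
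with $\|v\|_{k+2,p}\le C\|(f,g)\|_{\mathcal W^k}$.

Set $h=J_K(\alpha v-Ka_f)$ and $u=u_f+\mathcal Eh$. Then
$$
\partial_nu=a_f+\Lambda h=J_K(a_f+\alpha\Lambda v),\qquad\int_\Gamma h=K\int_\Omega f, \tag{15}
$$
and $(u,v)$ satisfies (1).

By (15), $\Lambda h$ is bounded in $X_{k+1}$ by $C\|(f,g)\|_{\mathcal W^k}$. Proposition 5 gives $h\in X_{k+2}$. It also shows that $\Lambda:X_{k+2}\to X_{k+1}$ is Fredholm, and its kernel consists of the constants. Hence
$$\|h\|_{X_{k+2}}\le C\Big(\|\Lambda h\|_{X_{k+1}}+\Big|\int_\Gamma h\Big|\Big).$$
This proves (3). The same formulas give continuity in $K$. ∎

## 7. Proof of Theorem A

Theorem B and the nesting of the classes $\mathcal M^{m,p}$ give $3\Rightarrow2$. The implication $2\Rightarrow1$ is trivial.

Assume $(\mathrm R_k)$ for one value of $K$. By induction on $k$, we may assume $\Gamma\in\mathcal M^{k+1,p}$; this is automatic for $k=0$. Thus Lemmas 1 and 2 apply with $\ell=k$. We must show that $b$ locally multiplies $W^{k+1,p}$.

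### Step 1. Reduction to the surface

Give
$$D=\{v\in W^{1,p}(\Gamma):T_Kv\in W^{k,p}(\Gamma)\}$$
its graph norm. For $v\in D$, apply $(\mathrm R_k)$ to the compatible data $(0,T_Kv)$. Lemma 4 shows that
$$v\in W^{k+2,p}(\Gamma),\qquad u:=\alpha\mathcal EJ_Kv\in W^{k+2,p}(\Omega).$$
By the closed graph theorem, $\|v\|_D$ controls the norm of $u$ and the local $W^{k+2,p}$ norms of $v$ in each fixed chart.

By $(\mathrm R_k)$ and Lemma 4, $T_K:D\to W^{k,p}(\Gamma)$ has one-dimensional kernel and cokernel. The difference $(1-\Delta_\Gamma)-T_K$ is the map $v\mapsto v-\alpha\partial_nu$. It is compact from $D$ to $W^{k,p}(\Gamma)$, because $\nabla u|_\Gamma$ is bounded in $X_{k+1}$ and $n$ multiplies $W^{k,p}$. Injectivity in (F1) now implies that
$$
1-\Delta_\Gamma:D\to W^{k,p}(\Gamma)\quad\text{is an isomorphism.} \tag{16}
$$

### Step 2. Information from rotated charts

Fix a point of $\Gamma$ and a $C^1$ chart centered there, with $\phi(0)=0$ and $b(0)=0$. Rotate the axes by $45^\circ$ in the $(x_i,x_d)$-plane. Up to a linear scaling, the new chart coordinates are $y_i=x_i+\phi(x)$ and $y_j=x_j$ for $j\ne i$. Thus
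$$
\xi_i:=\frac{\partial_iv}{1+b_i}=\frac{\partial v}{\partial y_i},\qquad 
b_j\xi_i=\frac{\partial v}{\partial x_j}-\frac{\partial v}{\partial y_j}.
$$
By Lemma 2, changes of chart preserve $W^{k+1,p}_{\rm loc}$. Multiply $\xi_i$ by a fixed cutoff equal to one near $0$, and cut off $\phi$ outside a larger set. With $\xi=\xi_i$ and $\eta=b\xi$, we obtain on $\mathbb T$
$$\|\xi\|_{k+1,p}+\|\eta\|_{k+1,p}\le C\|v\|_D.$$

Put $Y=\partial\eta-b\,\partial\xi\in W^{k,p}$. For every smooth $F$,
$$
\partial(F(b)\xi)=F(b)\partial\xi+F'(b)Y. \tag{17}
$$
To justify this even when $k=0$, restrict to a coordinate line on which $\xi$ and $\eta$ are absolutely continuous. On the open set $\{\xi\ne0\}$, use $b=\eta/\xi$ and the chain rule. The function $F(b)\xi$ is continuous, vanishes off that set, and has integrable derivative on it. It is therefore absolutely continuous. Both sides of (17) vanish a.e. on $\{\xi=0\}$.

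It follows from (17) and Lemma 1(a) that
$$
\|F(b)\xi\|_{k+1,p}\le C_F\|v\|_D. \tag{18}
$$

### Step 3. Quadratic terms are small

Suppose $F(0)=0$ and $F'(0)=0$. We claim that, for every $\varepsilon>0$ and all sufficiently small $r$,
$$
\|\partial^{k+1}(F(b)\xi)\|_{L^p(B_r)}\le\varepsilon\|v\|_D+\kappa(v), \tag{19}
$$
where $\kappa$ now denotes a compact seminorm on $D$.

For $k=0$, this follows from (17) and continuity of $b$. For $k\ge1$, differentiate (17) $k$ times. The terms
$$F(b)\partial^{k+1}\xi,\qquad F'(b)\partial^kY,\qquad F'(b)\,\partial^kb\,\partial\xi$$
have norm $o(1)\|v\|_D$ on $B_r$ as $r\to0$. By Lemma 1(b), all other terms are compact, except possibly $F''(b)\,\partial^kb\,Y$. Since $Y=\xi\,\partial b$, it remains to control $\xi\,\partial^kb\,\partial b$.

Let $k\ge2$. By Leibniz's rule, $\xi\,\partial^kb$ is a combination of $\partial^k\eta$ and terms $\partial^jb\,\partial^{k-j}\xi$ with $j<k$. Lemma 1(a) bounds it in $W^{1,p}$ by $C\|v\|_D$. Multiplication by $\partial b$ is compact from $W^{1,p}$ to $L^p$ by Lemma 1(b). This proves (19) for $k\ge2$.

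Let $k=1$. Let $\omega$ be the modulus of continuity of $b$, and put $H=\mathsf M(|\partial^2\xi|+|\partial^2\eta|)$. Apply (4) at $x$ to the function $\eta-b(x)\xi=(b-b(x))\xi$, and then apply (5) to $\xi$. For a.e. $x$ and all $0<s\le1$,
$$|\xi||\partial b|\le C\omega(s)\big(s^{-1}|\xi|+|\partial\xi|\big)+CsH.$$
Given $\delta>0$, take $s=\delta/|\partial b(x)|$. If $|\partial b(x)|$ exceeds a sufficiently large constant $A_\delta$, then $s\le1$ and $C\omega(s)\le\delta/2$. The term containing $s^{-1}|\xi|$ can then be absorbed on the left. Consequently, almost everywhere,
$$|\xi||\partial b|^2\le\delta|\partial b||\partial\xi|+2C\delta H+A_\delta^2|\xi|.$$
The $L^p$ norm of the right side is at most $C\delta\|v\|_D+\kappa(v)$. This proves (19).

### Step 4. Flattening the operator

Put $\sigma=(1+|b|^2)^{1/2}$ and $Q(b)=\sigma\gamma^{-1}-\mathrm{Id}$. Then $Q(b)=O(|b|^2)$ and
$$\Delta_\Gamma v=\sigma^{-1}\operatorname{div}\big((\mathrm{Id}+Q(b))\partial v\big).$$
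Choose $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r/2}$. Define
$$Pv=\sigma^{-1}\operatorname{div}(\chi Q(b)\partial v),\qquad L=1-\Delta_\Gamma+P.$$

Since $\partial_iv=(1+b_i)\xi_i$ on $B_r$, estimates (18) and (19) give
$$\|Pv\|_{k,p}\le C\varepsilon\|v\|_D+\kappa(v).$$
Here $C$ is independent of $r$, because the terms in which a derivative falls on $\chi$ are compact by (18).

Choose $\varepsilon$, and then $r$, sufficiently small. By (16), the operators $1-\Delta_\Gamma+tP:D\to W^{k,p}$ are semi-Fredholm for $0\le t\le1$. Hence $L:D\to W^{k,p}$ has index zero.

The norm of $P:W^{1,p}\to W^{-1,p}$ is at most $C\sup_{B_r}|b|^2$. By (F1), $L$ is injective on all of $W^{1,p}(\Gamma)$ when $r$ is small. Thus $L:D\to W^{k,p}$ is onto, and
$$
w\in W^{1,p}(\Gamma),\quad Lw\in W^{k,p}(\Gamma)\quad\Longrightarrow\quad w\in D. \tag{20}
$$

Let $w\in W^{k+2,p}(\mathbb R^N)$ be supported in $B_{r/2}$, and regard it as a function on $\Gamma$ through our fixed chart. Then
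$$Lw=w-\sigma^{-1}\Delta w\in W^{k,p}(\Gamma).$$
By (20), $w\in D$. Applying (18) with $F(b)=b_j(1+b_i)$ gives $b_j\partial_iw\in W^{k+1,p}$ for all $i,j$.

Every $z\in W^{k+1,p}(\mathbb R^N)$ agrees on $B_{r/4}$ with a sum $\sum_i\partial_iw_i$, where the $w_i$ are functions of this kind. To see this, solve $\Delta\zeta=z$ near $\overline{B_{r/2}}$ and cut off $\partial_i\zeta$. Therefore $b$ multiplies $W^{k+1,p}_{\rm loc}(B_{r/4})$.

It multiplies the lower-order spaces by the induction hypothesis. Lemma 2(a) gives $\Gamma\in\mathcal M^{k+2,p}$. ∎

The necessity argument used only data with $f=0$. Taking $\alpha=0$ and recalling Proposition 3, we obtain the same characterization for the Laplace–Beltrami equation alone on connected $C^1$ boundaries.

## 8. The VMO assumption cannot be deleted

Take $d=4$, $p=2$, $k=0$ and $\alpha=0$. Let $\Gamma$ be connected and smooth except at one point, near which
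$$\phi(x)=|x|\sin(\mu x_1/|x|),\qquad x\in\mathbb R^3.$$
Since $|\partial^2\phi|\le C_\mu/|x|$, Hardy's inequality gives $\Gamma\in\mathcal M^{2,2}$.

Near the vertex, $\Gamma$ is a cone over a surface $\Sigma\subset S^3$. Parametrize $\Sigma$ by $\omega=x/|x|\in S^2$. Its metric is comparable, uniformly in $\mu$, to $d\omega^2+(d\sin\mu\omega_1)^2$. The function $\omega_1$ has mean zero by symmetry, Dirichlet integral $O(1)$, and squared $L^2$ norm at least $c\mu$. Hence the first positive eigenvalue $\lambda$ of $\Sigma$ is $O(1/\mu)$.

For large $\mu$, the positive root of $a(a+1)=\lambda$ satisfies $a<1/2$. Let $\Psi$ be a corresponding eigenfunction, let $R$ be the distance to the vertex, and put $v=\chi(R)R^a\Psi$, with a cutoff $\chi$ equal to one near $0$. Then $v\in H^1(\Gamma)$ and $\Delta_\Gamma v\in L^2(\Gamma)$, but $v\notin H^2(\Gamma)$ by homogeneity. Since $H^1$ solutions of the surface equation are unique up to constants, $(\mathrm R_0)$ fails.
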